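\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
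\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Cayley graphs that are quantum uniquely ergodic in every eigenbasis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every Cayley graph on a nonabelian finite simple group is quantum uniquely ergodic: all of its eigenfunctions equidistribute with respect to any prescribed observable, and polylogarithmically many random generators suffice for this. On any group of order $n$ whose irreducible representations have total dimension $o(n)$, we prove that with high probability every orthonormal eigenbasis of a random Cayley graph of degree $\omega(\log n)$ is quantum ergodic, uniformly over all observables.
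\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following theorem. Its counterpart for general finite groups is Theorem~\ref{thm:qe} below.

\begin{theorem}\label{thm:que}
There are universal constants $C,c>0$ for which the following holds. Let $G$ be a nonabelian finite simple group of order $n$, and let $D$ be the least dimension of a nontrivial irreducible representation of $G$. Suppose that $(\log n)^C\le k\le n/2$ and denote $M=\min\{D,k\}$. Fix $f\colon G\to\C$. Then, with probability at least $1-Ce^{-M^c}$, \emph{every} eigenfunction $\phi$ of the random Cayley graph $\Cay(G,\fS_k)$ with $\|\phi\|_2=1$ satisfies
\begin{equation}\label{eq:que}
\big|\E_{x\in G}\big[f(x)|\phi(x)|^2\big]-\E f\big|\le \frac{C}{M^c}\|f\|_\infty.
\end{equation}
The same conclusion holds for any finite group $G$, simple or not, that satisfies
\begin{equation}\label{eq:two conditions}
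D\ge(\log n)^C\qquad\text{or}\qquad \sum_{\rho\in\wh G\smallsetminus\{\triv\}}\frac{1}{d_\rho^2}\le 1.
\end{equation}
\end{theorem}

Here $\wh G$ denotes the set of irreducible unitary representations of $G$, and $d_\rho$ is the dimension of $\rho\in\wh G$. For a symmetric subset $\fS\subseteq G$, the adjacency operator of $\Cay(G,\fS)$ is $A\phi(x)=\sum_{s\in\fS}\phi(sx)$. We do not require that $\fS$ generates $G$, and we allow $1\in\fS$, which has no effect on the eigenfunctions. The random symmetric set $\fS_k$ is obtained by including each of the sets $\{g,g^{-1}\}$ independently with probability $k/n$. Thus $k$ is the expected degree, and $k=n/2$ gives the uniform distribution on all the Cayley graphs on $G$.

The symbol $\E$ denotes the average over a finite set, while $\bE$ denotes expectation with respect to random choices. Scalar products and norms of functions on $G$ are normalized, so $\langle f,g\rangle=\E[\ol fg]$ and $\|f\|_2^2=\E[|f|^2]$. The notation $a\lesssim b$ or $a=O(b)$ means that $|a|$ is at most a universal constant multiple of $b$.

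Since $D\to\infty$ as the order of a nonabelian simple group tends to infinity, Theorem~\ref{thm:que} is a finite analogue of the quantum unique ergodicity conjecture of Rudnick and Sarnak~\cite{RS94}. If $G$ is of Lie type and bounded rank, then $D$ is at least a fixed power of $n$ by~\cite{LS74}. For $k=n/2$ the error in~\eqref{eq:que} is then a negative power of $n$, and a union bound treats $\exp(n^{\Omega(1)})$ observables at once. Theorem~\ref{thm:que} also applies to the Schreier graph of any transitive action of $G$, because its eigenfunctions lift to $G$.

In that conjecture, as in \v{S}nirel'man's quantum ergodicity theorem~\cite{Sni74}, one is not allowed to choose the eigenfunctions. The existing theory for Cayley graphs rests on making such a choice inside the large eigenspaces that the symmetry produces. Denote
\begin{equation}\label{eq:theta}
\theta=\theta(G)=\frac1n\sum_{\rho\in\wh G}d_\rho.
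\end{equation}
Naor, Sah, Sawhney and Zhao~\cite{NSSZ22} showed that every Cayley graph on $G$ has \emph{some} orthonormal eigenbasis whose members equidistribute on average, with error $O(\sqrt\theta)$. Magee, Thomas and Zhao~\cite{MTZ22} constructed, for alternating groups and for groups with $D\ge(\log n)^2$, \emph{some} eigenbasis all of whose members equidistribute with respect to prescribed observables. Burq and Letrouit~\cite{BL24} extended this approach to vertex-transitive graphs. These results say nothing about the other eigenbases, and no theorem about all Cayley graphs could, since the complete graph is one of them. Theorem~\ref{thm:que} shows that for almost every generating set no choice is needed. The price is that the graph is random and the exponents are worse; we did not try to optimize them.

Quantum ergodicity for every eigenbasis is known for bounded degree graphs under hypotheses on their local limit and their expansion, by Anantharaman and Le Masson~\cite{AL15} and Bordenave, Letrouit and Sabri~\cite{BLS26}. Those theorems control most eigenfunctions rather than all of them. Control of individual eigenfunctions was obtained for random regular graphs~\cite{BHY19} and for Wigner matrices~\cite{CES21}, which have no symmetry. In Theorem~\ref{thm:que} the $n\times n$ adjacency matrix can be determined by polylogarithmically many random group elements, and all of its nontrivial eigenvalues have multiplicity at least $D$. We know of no earlier equidistribution theorem for all the eigenfunctions of a Cayley graph on a nonabelian simple group.

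Some hypothesis on $G$ is needed in Theorem~\ref{thm:que}. If $G$ has a one-dimensional character $\chi$ of order $3$, then $\Re\chi$ is an eigenfunction of every Cayley graph on $G$, and two thirds of its mass lies on the kernel of $\chi$. Also, $f$ must be fixed before the graph is sampled. Indeed, the average of $\|\phi\|_1$ over the unit sphere of a real eigenspace of dimension at least $2$ is at most $2\sqrt2/\pi<1$, so there is an eigenfunction $\phi$ that is not equidistributed with respect to $f=\mathrm{sign}(|\phi|^2-1)$. Our second theorem shows that after averaging over an eigenbasis one can treat all observables simultaneously, under exactly the hypothesis $\theta=o(1)$ of~\cite{NSSZ22}.

\begin{theorem}\label{thm:qe}
Let $G$ be a group of order $n\ge2$. For symmetric $\fS\subseteq G$, let $\mathsf V(G,\fS)$ be the least $V\ge0$ such that \emph{every} orthonormal eigenbasis $\cB$ of $\Cay(G,\fS)$ satisfies
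\[
\forall f\colon G\to\C,\qquad \E_{\phi\in\cB}\Big[\big|\E_{x\in G}\big[f(x)|\phi(x)|^2\big]-\E f\big|^2\Big]\le V\|f\|_2^2.
\]
If $\log n\le k\le n/2$, then
\[
\bE\big[\mathsf V(G,\fS_k)\big]\lesssim\theta(G)^{\frac13}+\Big(\frac{\log n}{k}\Big)^{\frac18}.
\]
\end{theorem}

By Cauchy--Schwarz, $\theta(G)=o(1)$ whenever $G$ has $o(n)$ conjugacy classes. For all such groups, Theorem~\ref{thm:qe} gives a \v{S}nirel'man theorem just above the logarithmic degree at which the Alon--Roichman theorem~\cite{AR94} gives expansion. This scale cannot be lowered in general. If $G=H\times(\Z/2\Z)^m$ with $|H|\le2^m$, then $\theta(G)=\theta(H)$, yet every Cayley graph on $G$ of degree less than $m$ is disconnected, and hence has an eigenbasis that is not quantum ergodic. Nor can the hypothesis on the group be removed. On $(\Z/4\Z)\times(\Z/2\Z)^m$ the real and imaginary parts of the characters yield an eigenbasis of every Cayley graph, and half of its members are supported on a coset of a fixed subgroup of index $2$. For simple groups, however, the natural threshold could be much lower.

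\begin{problem}
Does the left-hand side of~\eqref{eq:que} tend to $0$ in probability, uniformly in $\phi$, for nonabelian finite simple groups and bounded $f$, whenever $k\to\infty$?
\end{problem}

Both proofs compare the adjacency operator with a Gaussian element of the real group algebra by Lindeberg's method; comparisons of high moments of resolvents were used for general random matrices by Brailovskaya and van Handel~\cite{BH24}. For Theorem~\ref{thm:que}, we represent a short spectral window of the Gaussian element, taken across all the irreducible representations at once, as the range of a Gaussian operator. This turns equidistribution of all of its vectors into a norm bound for a matrix chaos of order two, to which we apply the iterated noncommutative Khintchine inequality of Haagerup and Pisier~\cite{HP93} (see also~\cite{BLNH24}). Three of the four resulting terms are small for any bounded operator. The fourth is a three-term mixing expression, which we estimate by an argument in the spirit of Peluse~\cite{Pel18} and Bhangale, Harsha and Roy~\cite{BHR22}. For Theorem~\ref{thm:qe} we use the classical device of time averaging, and obtain uniformity in $f$ from a Bessel inequality in the group algebra.

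\section{Proof of Theorem~\ref{thm:que}}

The notation that we introduce here will also be used in Section~\ref{sec:qe}. We identify a function on $G$ with the corresponding multiplication operator on $L_2(G)$. The operator norm is $\|\cdot\|$, and the Schatten norms, which are not normalized, are $\|\cdot\|_{S_p}$, with $\|\cdot\|_{\HS}=\|\cdot\|_{S_2}$.

Let $L_g\phi(x)=\phi(g^{-1}x)$ and let $\fA$ be the real span of $\{L_g\}_{g\in G}$. For $a=\sum_ga(g)L_g$, possibly with complex coefficients, write $\rho(a)=\sum_ga(g)\rho(g)$ and $\tr_\rho a=\Tr[\rho(a)]/d_\rho$. The normalized trace $\tr=\Tr/n$ satisfies $\tr a=\sum_\rho(d_\rho^2/n)\tr_\rho a$, and $\{L_g\}_{g\in G}$ is an orthonormal basis of $\fA$ for the scalar product $\tr(a^*b)$. Recall that $\fA$ is $*$-isomorphic to a direct sum of full matrix algebras over the reals, the complex numbers and the quaternions, with one summand for each set $\{\rho,\ol\rho\}$; see~\cite[\S13.2]{Ser77}. Let $\cU=\{U\in\fA:\ U^*U=\Id\}$.

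Denote $\Sigma=\{\{g,g^{-1}\}:\ g\in G\}$ and $L_\sigma=\sum_{g\in\sigma}L_g$ for $\sigma\in\Sigma$. With $q=k/n\le1/2$, set
\[
X=\sum_{\sigma\in\Sigma}\xi_\sigma L_\sigma,\qquad\text{where}\qquad \xi_\sigma=\frac{\1_{\{\sigma\subseteq\fS_k\}}-q}{\sqrt{k(1-q)}}.
\]
The $\xi_\sigma$ are independent and centered, they have variance $1/n$, and $|\xi_\sigma|\le1/\sqrt k$. On functions of mean zero, $X$ is a positive multiple of the adjacency operator of $\Cay(G,\fS_k)$. Next, let $\gamma=(\gamma_g)_{g\in G}$ be a standard real Gaussian vector, independent of $X$, and define
\[
W=\frac1{\sqrt n}\sum_{g\in G}\gamma_gL_g\qquad\text{and}\qquad Y=\frac{W+W^*}{\sqrt2}=\sum_{\sigma\in\Sigma}\zeta_\sigma L_\sigma.
\]
The $\zeta_\sigma$ are independent centered Gaussians, of variance $1/n$ if $|\sigma|=2$ and $2/n$ if $|\sigma|=1$. By the Frobenius--Schur formula for the number of solutions of $g^2=1$,
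\begin{equation}\label{eq:involutions}
\big|\{\sigma\in\Sigma:\ |\sigma|=1\}\big|\le\theta n.
\end{equation}
Left and right multiplication by $U\in\cU$ are isometries of $\fA$. Hence $UW$ has the same law as $W$, and $UYU^*$ has the same law as $Y$.

A \emph{family} will mean a nonempty set $\cF\subseteq\wh G\smallsetminus\{\triv\}$ that is closed under complex conjugation. Let $V_\cF\subseteq L_2(G)$ be the sum of the corresponding isotypic components. The orthogonal projection $\Pi_\cF$ onto $V_\cF$ is a central element of $\fA$. For a Hermitian operator $F$ on $L_2(G)$, define
\[
\cE(F)=\E_{x\in G}\big[L_x^*FL_x\big]\qquad\text{and}\qquad
\omega_\cF(F)=\sup\big|\E_{x,y\in G}\big[\langle L_yu_x,FL_xv_y\rangle\big]\big|,
\]
where the supremum is over $(u_x)_{x\in G}$ and $(v_y)_{y\in G}$ in $V_\cF$ with $\E_x\|u_x\|_2^2=\E_y\|v_y\|_2^2=1$. Note that $\cE(f)=(\E f)\Id$ for a multiplication operator $f$. The following proposition is the heart of the proof.

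\begin{proposition}\label{prop:block}
There is a universal $\e_0>0$ such that the following holds for $0<\e\le\e_0$. Let $\cF$ be a family and let $F$ be a Hermitian operator with $\|F\|\le1$. Suppose that
\begin{equation}\label{eq:size assumptions}
\dim V_\cF\le e^{1/\e},\qquad\min_{\rho\in\cF}d_\rho\ge\e^{-20},\qquad k\ge\e^{-80},\qquad\theta\le\e^{25},
\end{equation}
and
\begin{equation}\label{eq:mixing assumptions}
\max\big\{\omega_\cF(F),\ \omega_\cF(\Id),\ \|\Pi_\cF\cE(F)\Pi_\cF\|\big\}\le\e^4.
\end{equation}
Then, with probability at least $1-e^{-1/\e}$, every eigenfunction $\phi\in V_\cF$ of $X$ satisfies $|\langle\phi,F\phi\rangle|\lesssim\e\|\phi\|_2^2$.
\end{proposition}

We will verify~\eqref{eq:mixing assumptions} using the next lemma, which is proved in Section~\ref{sec:mixing}.

\begin{lemma}\label{lem:mixing}
Let $\cF$ be a family with $d_\rho\ge\Delta$ for all $\rho\in\cF$. For every $f\colon G\to\R$ and $r\ge1$,
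\begin{equation}\label{eq:omega f}
\omega_\cF(f)\le\|f\|_2\bigg(\frac1{\Delta^2}\sum_{\tau\in\wh G:\ d_\tau<r}d_\tau^2+\frac1{r^2}\bigg)^{\frac14}.
\end{equation}
Also, every positive semidefinite operator $F$ satisfies
\begin{equation}\label{eq:omega trace}
\max\big\{\omega_\cF(F),\ \|\Pi_\cF\cE(F)\Pi_\cF\|\big\}\le\frac{\Tr F}{\Delta}.
\end{equation}
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{thm:que} from Proposition~\ref{prop:block} and Lemma~\ref{lem:mixing}]
By taking $C$ large we may assume that $M$, and hence $n$, exceeds any fixed universal constant. Liebeck and Shalev~\cite[Theorem~1.1]{LS05} proved that for each $t>1$ we have $\sum_{\rho\in\wh G}d_\rho^{-t}\to1$ as $|G|\to\infty$ along the nonabelian finite simple groups. So, it suffices to treat groups that satisfy~\eqref{eq:two conditions}. We may also assume that $f$ is real, $\E f=0$ and $\|f\|_\infty\le1$. Set $a=1/200$ and take $C\ge200$, so that $\log n\le k^a$.

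The group $G$ has at most $n^{\log_2n}$ subgroups, and a given proper subgroup contains $\fS_k$ with probability at most $(1-q)^{n/4}\le e^{-k/4}$. Thus the graph is connected with probability at least $1-e^{-k/8}$. In that case each eigenfunction is either constant, and then~\eqref{eq:que} is trivial, or it has mean zero and is an eigenfunction of $X$. It remains to bound $|\langle\phi,f\phi\rangle|$ for unit eigenfunctions $\phi$ of $X$ that have mean zero.

Suppose first that $D\ge(\log n)^C$. Let $\cF$ consist of all the nontrivial irreducible representations. Then $\theta\le2/D$, and~\eqref{eq:omega f} with $r=\Delta=D$ bounds $\omega_\cF(f)$ and $\omega_\cF(\Id)$ by $2/\sqrt D$. So, Proposition~\ref{prop:block} applies with $\e=M^{-a}$ and $F=f$, and yields the theorem.

Suppose next that the second condition in~\eqref{eq:two conditions} holds. Then
\begin{equation}\label{eq:growth}
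\forall r\ge1,\qquad\sum_{\tau\in\wh G:\ d_\tau<r}d_\tau^2\le2r^4.
\end{equation}
It follows that $\theta\le2r^4/n+1/r$, and therefore $\theta\le3n^{-1/5}$. We separate the representations according to their dimension. For $j\ge0$ let
\[
D_j=D^{5^j},\qquad\cF_j=\{\rho\in\wh G:\ D_j\le d_\rho<D_{j+1}\},\qquad\e_j=\min\{D_j,k\}^{-a}.
\]
Only $O(\log\log n)=O(\log k)$ of the sets $\cF_j$ are nonempty, and all the sums over $j$ below run over these indices. Let $\cF$ be either $\cF_j$ or $\cF_j\cup\cF_{j+1}$. By~\eqref{eq:growth} we have $\dim V_\cF\le\min\{n,2D_{j+2}^4\}$, so~\eqref{eq:size assumptions} holds with $\e=\e_j$. By~\eqref{eq:omega f} with $\Delta=D_j$ and $r=D_j^{1/3}$, both $\omega_\cF(f)$ and $\omega_\cF(\Id)$ are at most $2D_j^{-1/6}\le\e_j^4$.

Let $\Pi_j'$ be the orthogonal projection onto $\bigoplus_{i\le j-2}V_{\cF_i}$, which is $0$ if $j\le1$, and set $F_j=f\Pi_j'f$. Then $0\le F_j\le\Id$ and $\Tr F_j\le2D_j^{4/5}$ by~\eqref{eq:growth}. Hence the right-hand side of~\eqref{eq:omega trace} for $F_j$ and $\cF_j$ is at most $2D_j^{-1/5}\le\e_j^4$. We may therefore apply Proposition~\ref{prop:block} with $\e=\e_j$ to the pairs $(\cF_j\cup\cF_{j+1},f)$ and $(\cF_j,F_j)$. All of the conclusions hold together outside an event of probability at most $2\sum_je^{-1/\e_j}\lesssim\exp(-M^{a/3})$.

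Assume that they hold, and decompose $\phi=\sum_j\phi_j$ with $\phi_j\in V_{\cF_j}$. All the $\phi_j$ belong to the same eigenspace of $X$, and
\[
\langle\phi,f\phi\rangle=\sum_j\Big(\big\langle\phi_j+\phi_{j+1},f(\phi_j+\phi_{j+1})\big\rangle-\langle\phi_{j+1},f\phi_{j+1}\rangle+2\Re\langle\Pi_j'\phi,f\phi_j\rangle\Big).
\]
The first two terms of the $j$-th summand are $O(\e_j)$. The third has absolute value at most $2\|\Pi_j'f\phi_j\|_2=2\langle\phi_j,F_j\phi_j\rangle^{1/2}\lesssim\sqrt{\e_j}$. Consequently,
\[
|\langle\phi,f\phi\rangle|\lesssim\sum_j\sqrt{\e_j}\lesssim D^{-\frac a2}+k^{-\frac a2}\log k\lesssim M^{-\frac a3}.\qedhere
\]
\end{proof}

Proposition~\ref{prop:block} follows from the next two lemmas, which are proved in Sections~\ref{sec:replacement} and~\ref{sec:gaussian}, respectively.

\begin{lemma}\label{lem:replacement}
Let $h$ be an operator on $L_2(G)$, let $p\in\N$, and let $z\in\C$ have imaginary part $\eta\in(0,1]$. Denote $\beta=8p/\eta$. If $\beta^3\le\sqrt k$ and $\beta^2\theta\le1$, then
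\[
\bE\big\|h(X-z)^{-1}\big\|_{S_{2p}}^{2p}\lesssim\bE\big\|h(Y-z)^{-1}\big\|_{S_{2p}}^{2p}.
\]
\end{lemma}

\begin{lemma}\label{lem:window}
Under the assumptions of Proposition~\ref{prop:block}, let $p=\lceil\e^{-3}\rceil$ and $w=\e^8$. Fix $\lambda\in\R$ and let $P=\1_{[\lambda-w,\lambda+w]}(Y)\Pi_\cF$. Then $\|PFP\|\lesssim\e$ with probability at least $1-2^{-p}$.
\end{lemma}

\begin{proof}[Deduction of Proposition~\ref{prop:block} from Lemma~\ref{lem:replacement} and Lemma~\ref{lem:window}]
Write $\Pi=\Pi_\cF$ and $N=\dim V_\cF$. Let $p,w,\lambda,P$ be as in Lemma~\ref{lem:window}, and set $\eta=\e^9$ and $z=\lambda+\ii\eta$. For Hermitian $H\in\fA$ define
\[
B(H)=\eta(\Id+F)^{\frac12}\Pi(H-z)^{-1}.
\]
This operator has rank at most $N$, and $\|B(H)\|^2\le2$. Given a unit vector $\psi$, let $\psi'=\eta\Pi(Y-z)^{-1}\psi$. Then $\|\psi'\|_2\le1$ and $\|\psi'-P\psi'\|_2\le\eta/w=\e$, so
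\[
\|B(Y)\psi\|_2^2=\|\psi'\|_2^2+\langle\psi',F\psi'\rangle\le1+\|PFP\|+2\e.
\]
By Lemma~\ref{lem:window}, there is therefore a universal constant $C_1$ such that
\[
\bE\|B(Y)\|_{S_{2p}}^{2p}\le N\big((1+C_1\e)^p+2^p\cdot2^{-p}\big)\le2N(1+C_1\e)^p.
\]
As $8p/\eta\le16\e^{-12}$, the assumptions of Lemma~\ref{lem:replacement} follow from~\eqref{eq:size assumptions} if $\e_0$ is small. By that lemma and Markov's inequality,
\begin{equation}\label{eq:B bound}
\|B(X)\|^2\le(1+C_1\e)(1+\e)
\end{equation}
outside an event of probability $O(N(1+\e)^{-p})=O(\exp(1/\e-1/(2\e^2)))$.

Since $\bE\Tr[\Pi X^2]\le4N$, we have $\|\Pi X\|\le e^{2/\e}$ with probability at least $1-4e^{-3/\e}$. Let $\lambda$ range over an $\e\eta$-dense subset of $[-e^{2/\e},e^{2/\e}]$ of size at most $e^{3/\e}$. With probability at least $1-e^{-1/\e}/2$, this norm bound holds and~\eqref{eq:B bound} holds for all these $\lambda$. If so, given a unit eigenfunction $\phi\in V_\cF$ of $X$ with eigenvalue $\mu$, choose $\lambda$ with $|\lambda-\mu|\le\e\eta$. Then
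\[
\frac{1+\langle\phi,F\phi\rangle}{1+\e^2}\le\frac{\eta^2\big(1+\langle\phi,F\phi\rangle\big)}{\eta^2+(\lambda-\mu)^2}=\|B(X)\phi\|_2^2\le(1+C_1\e)(1+\e).
\]
Hence $\langle\phi,F\phi\rangle\le O(\e)$. The same argument applied to $-F$ completes the proof.
\end{proof}

\subsection{Replacement}\label{sec:replacement}
We need a multiplicative comparison, since the moments in question are exponentially large in $p$. It is available because each derivative of $h(H-z)^{-1}$ has $h(H-z)^{-1}$ itself as a factor.

\begin{proof}[Proof of Lemma~\ref{lem:replacement}]
Fix a Hermitian $H\in\fA$ and $\sigma\in\Sigma$. For $t\in\R$ let $R_t=(H+tL_\sigma-z)^{-1}$ and $\Psi(t)=\Tr[(hR_tR_t^*h^*)^p]$. The $j$-th derivative of $hR_t$ is $(-1)^jj!\,hR_t(L_\sigma R_t)^j$, and its $S_{2p}$ norm is at most $j!(2/\eta)^j\|hR_t\|_{S_{2p}}$. By the Leibniz rule and H\"older's inequality for Schatten norms,
\[
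\forall j\in\{1,2,3\},\qquad|\Psi^{(j)}(t)|\le2p(2p+1)\cdots(2p+j-1)\Big(\frac2\eta\Big)^j\Psi(t)\le\beta^j\Psi(t).
\]
In particular, $e^{-\beta|t|}\Psi(0)\le\Psi(t)\le e^{\beta|t|}\Psi(0)$, and Taylor's theorem gives
\[
\Big|\Psi(t)-\Psi(0)-t\Psi'(0)-\frac{t^2}2\Psi''(0)\Big|\le\beta^3|t|^3e^{\beta|t|}\Psi(0).
\]
Since $\beta\le\sqrt k\le\sqrt n$, for both $t=\xi_\sigma$ and $t=\zeta_\sigma$ we have $\bE[|t|^3e^{\beta|t|}]\lesssim1/(n\sqrt k)$. Moreover, $\bE\Psi(\zeta_\sigma)\ge\Psi(0)\bE e^{-\beta|\zeta_\sigma|}\gtrsim\Psi(0)$. Comparing the first two moments of $\xi_\sigma$ and $\zeta_\sigma$, we obtain
\[
\bE\Psi(\xi_\sigma)\le\bigg(1+O\Big(\frac{\beta^3}{n\sqrt k}+\frac{\beta^2}{n}\1_{\{|\sigma|=1\}}\Big)\bigg)\bE\Psi(\zeta_\sigma).
\]
Now replace the $\xi_\sigma$ by the $\zeta_\sigma$ one at a time, conditioning at each step on the other coefficients. By~\eqref{eq:involutions}, the product of the factors that we incur is at most $\exp(O(\beta^3/\sqrt k+\beta^2\theta))=O(1)$.
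\end{proof}

\subsection{The Gaussian model}\label{sec:gaussian}
We first record a standard estimate for the Gaussian ensembles, with a proof that covers the real, complex and quaternionic cases together.

\begin{lemma}\label{lem:density}
Let $\rho\in\wh G$ and $d=d_\rho$. If $u\colon\R\to\C$ is $K$-Lipschitz, then $\tr_\rho u(Y)$ is a $(\sqrt2K/d)$-Lipschitz function of $\gamma$ with respect to the standard Euclidean norm. Also, for every $\lambda\in\R$ and $\eta>0$,
\begin{equation}\label{eq:density}
\bE\tr_\rho\Big[\frac{\eta^2}{(Y-\lambda)^2+\eta^2}\Big]\lesssim\eta+\frac1{d\eta}.
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's identity, $\|\rho(Y)\|_\HS^2\le2\|\rho(W)\|_\HS^2\le(2/d)\sum_g\gamma_g^2$. As $Y$ is linear in $\gamma$, the first assertion follows from the Hoffman--Wielandt inequality and Cauchy--Schwarz.

Let $z=\lambda+\ii\eta$ and $R=(\rho(Y)-z)^{-1}$, and denote $\mathsf m=\Tr[R]/d$ and $m=\bE\mathsf m$. Writing $B_g=(\rho(g)+\rho(g)^*)/\sqrt2$, Gaussian integration by parts gives
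\[
1+zm=\frac1d\bE\Tr[\rho(Y)R]=-\frac1d\bE\Tr\big[\E_g[B_gRB_g]R\big].
\]
By Schur orthogonality, $\E_g[B_gRB_g]=\mathsf m\Id+\E_g[\rho(g)R\rho(g)]$. The last average vanishes unless $\rho=S\ol\rho S^*$ for a unitary $S$, in which case it equals $(RS)^{\mathsf T}S^*/d$. In either case its norm is at most $1/(d\eta)$. Furthermore, $\bE|\mathsf m-m|^2\lesssim1/(d\eta^2)^2$ by the first assertion and the Gaussian Poincar\'e inequality. Therefore,
\[
(\Im m)^2\le|m(m+z)|\lesssim1+\frac1{(d\eta^2)^2}.
\]
The left-hand side of~\eqref{eq:density} equals $\eta\Im m$.
\end{proof}

We will use the noncommutative Khintchine inequality of Lust-Piquard and Pisier~\cite[\S9.8]{Pis03} in the following form. If $Z_1,\ldots,Z_m$ are complex matrices of the same shape, $\gamma_1,\ldots,\gamma_m$ are independent standard Gaussians and $p\in\N$, then
\begin{equation}\label{eq:nck}
\bigg(\bE\Big\|\sum_i\gamma_iZ_i\Big\|_{S_{2p}}^{2p}\bigg)^{\frac1{2p}}\lesssim\sqrt p\max\bigg\{\Big\|\Big(\sum_iZ_iZ_i^*\Big)^{\frac12}\Big\|_{S_{2p}},\Big\|\Big(\sum_iZ_i^*Z_i\Big)^{\frac12}\Big\|_{S_{2p}}\bigg\}.
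\end{equation}
The two quantities on the right are the $S_{2p}$ norms of the block row and the block column formed by the $Z_i$.

\begin{lemma}\label{lem:chaos}
Let $\cF$ be a family and let $Q\in\fA$ be an orthogonal projection with $Q\le\Pi_\cF$ and $\tr_\rho Q\le\delta\le1$ for all $\rho\in\cF$. If $F$ is Hermitian with $\|F\|\le1$ and $p\in\N$ satisfies $p\ge\log\dim V_\cF$, then
\[
\Big(\bE\big\|Q\big(W^*FW-\cE(F)\big)Q\big\|^{2p}\Big)^{\frac1{2p}}\lesssim p\big(\sqrt\delta+\omega_\cF(F)\big).
\]
\end{lemma}

\begin{proof}
Denote $N=\dim V_\cF$ and $Z_{xy}=QL_x^*FL_yQ/n$. The operator that we need to bound is $\sum_{x,y}(\gamma_x\gamma_y-\1_{\{x=y\}})Z_{xy}$. Let $\gamma'$ be an independent copy of $\gamma$. The vectors $\alpha=(\gamma+\gamma')/\sqrt2$ and $\alpha'=(\gamma-\gamma')/\sqrt2$ are independent standard Gaussians, and $\gamma_x\gamma_y-\gamma_x'\gamma_y'=\alpha_x\alpha_y'+\alpha_x'\alpha_y$. By Jensen's inequality it therefore suffices to bound $\sum_{x,y}\alpha_x\alpha_y'Z_{xy}$.

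Apply~\eqref{eq:nck} in $\alpha$, and then apply it in $\alpha'$ to the resulting block row and block column. This bounds $(\bE\|\sum_{x,y}\alpha_x\alpha_y'Z_{xy}\|_{S_{2p}}^{2p})^{1/(2p)}$ by $O(p)$ times the largest of the $S_{2p}$ norms of four matrices: the block row and the block column formed by all the $Z_{xy}$, and the square block matrices $(Z_{xy})_{x,y}$ and $(Z_{yx})_{x,y}$. The operators $\{L_xQ\}_{x\in G}$ have rank at most $N$ and span a space of dimension at most $N$. Expanding them in a basis of that space shows that each of the four matrices has rank at most $N^2$. Since $N^{1/p}\le e$, it remains to bound their operator norms.

By Schur's lemma, $\E_y[L_yQL_y^*]$ acts on the $\rho$-isotypic component as the scalar $\tr_\rho Q$, so it is at most $\delta\Id$. Hence,
\[
\sum_{x,y}Z_{xy}^*Z_{xy}=\sum_{x,y}Z_{xy}Z_{xy}^*=Q\,\cE\big(F\,\E_y[L_yQL_y^*]F\big)Q\le\delta\Id,
\]
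and the first two matrices have norm at most $\sqrt\delta$. The third equals $T^*FT$, where $T$ is the block row formed by the operators $L_yQ/\sqrt n$. Its norm is at most $\|TT^*\|\le\delta$. For the fourth, if $\sum_x\|u_x\|_2^2=\sum_y\|v_y\|_2^2=1$, then
\[
\Big|\sum_{x,y}\langle u_x,Z_{yx}v_y\rangle\Big|=n\big|\E_{x,y}\big[\langle L_yQu_x,FL_xQv_y\rangle\big]\big|\le\omega_\cF(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The function $u(t)=w^2/((t-\lambda)^2+w^2)$ is $(1/w)$-Lipschitz and satisfies $\1_{[\lambda-w,\lambda+w]}\le2u$. For $\rho\in\cF$ we have $d_\rho\ge w^{-2}$, so $\bE\tr_\rho u(Y)\lesssim w$ by~\eqref{eq:density}. By Lemma~\ref{lem:density} and Gaussian concentration~\cite{Led01}, the probability that $\tr_\rho u(Y)$ exceeds its mean by $w$ is at most $\exp(-w^4d_\rho^2/4)\le\exp(-\e^{-8}/4)$. Since $|\cF|\le e^{1/\e}$, there is $\delta=O(w)$ such that with probability at least $1-4^{-p}$ we have $\tr_\rho P\le\delta$ for all $\rho\in\cF$.

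The projection $P$ belongs to $\fA$, because $\1_{[\lambda-w,\lambda+w]}(Y)$ is a real polynomial in $Y$. It has the same law as $UPU^*$, where $U$ is independent of $Y$ and Haar distributed on $\cU$. So, it suffices to fix $Q$ as in Lemma~\ref{lem:chaos} and to show that $Q'=UQU^*$ satisfies $\|Q'FQ'\|\lesssim\e$ with probability at least $1-2\cdot4^{-p}$.

We claim that $Q'$ has the same law as the orthogonal projection $Q''$ onto the range of $WQ$. Indeed, $Q''\in\fA$, as it is a real polynomial in $WQW^*$. Almost surely $W$ is invertible, so $Q''$ and $Q$ have the same rank in each simple summand of $\fA$, and therefore they are conjugate under $\cU$. The law of $Q''$ is invariant under conjugation by $\cU$, since the law of $W$ is invariant under left multiplication by $\cU$. This proves the claim.

Apply Lemma~\ref{lem:chaos} to $F$ and to $\Id$, noting that $p(\sqrt\delta+\e^4)\lesssim\e$. By~\eqref{eq:mixing assumptions} and Markov's inequality, with probability at least $1-2\cdot4^{-p}$,
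\[
\|QW^*FWQ\|\lesssim\e\qquad\text{and}\qquad\|QW^*WQ-Q\|\le\frac12.
\]
On this event, every $\phi=WQ\psi$ satisfies $|\langle\phi,F\phi\rangle|\lesssim\e\|Q\psi\|_2^2\le2\e\|\phi\|_2^2$. Thus $\|Q''FQ''\|\lesssim\e$.
\end{proof}

\subsection{Mixing}\label{sec:mixing}
It remains to prove Lemma~\ref{lem:mixing}. Its first part is where we use that the observable is a multiplication operator and that $G$ has few representations of small dimension.

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
For~\eqref{eq:omega trace}, the spectral theorem reduces matters to the case in which $F$ is the projection onto a unit vector $\psi$. By Schur orthogonality, $\E_y|\langle L_yu,\psi\rangle|^2\le\|u\|_2^2/\Delta$ for every $u\in V_\cF$. This is the asserted bound on $\Pi_\cF\cE(F)\Pi_\cF$, and the bound on $\omega_\cF(F)$ follows from it by Cauchy--Schwarz.

For~\eqref{eq:omega f}, take $(u_x)$ and $(v_y)$ as in the definition of $\omega_\cF$. Define unit vectors in $L_2(G\times G)$ by $\tilde u(a,b)=u_{b^{-1}}(a)$ and $\tilde v(a,b)=v_{a^{-1}}(b)$. Substituting $a=y^{-1}g$ and $b=x^{-1}$, we get
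\[
\E_{x,y}\big[\langle L_yu_x,fL_xv_y\rangle\big]=\E_{x,y,g}\Big[\ol{u_x(y^{-1}g)}f(g)v_y(x^{-1}g)\Big]=\E_{a,b,g}\Big[\ol{\tilde u(a,b)}f(g)\tilde v(ag^{-1},bg)\Big].
\]
We have $\tilde u\in V_\cF\otimes L_2(G)$ and $\tilde v\in L_2(G)\otimes V_\cF$, and right translations commute with $\Pi_\cF$. So, both vectors may be replaced by their projections onto $V_\cF\otimes V_\cF$. Under right translations $V_\cF$ is a direct sum of members of $\cF$, whence
\[
\omega_\cF(f)\le\max_{\rho,\rho'\in\cF}\big\|\E_g\big[f(g)\rho(g^{-1})\otimes\rho'(g)\big]\big\|.
\]

Fix $\rho,\rho'\in\cF$ and let $\pi(a,b)=\rho(a)\otimes\rho'(b)$, which is an irreducible representation of $G\times G$. Fix a unit vector $v$ in its space and set $\Phi(a,b)=|\langle v,\pi(a,b)v\rangle|^2$. Expanding the square and using Cauchy--Schwarz,
\[
\big\|\E_g\big[f(g)\pi(g^{-1},g)v\big]\big\|^4\le\|f\|_2^4\,\E_{g,h}\big[\Phi(gh^{-1},g^{-1}h)\big].
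\]
If $a=gh^{-1}$, then $b=g^{-1}h=g^{-1}a^{-1}g$ is a uniformly random conjugate of $a^{-1}$. By column orthogonality of the characters $\chi_\tau$, the density of $(a,b)$ with respect to the uniform measure is $\sum_\tau\ol{\chi_\tau(a)\chi_\tau(b)}$. Consequently,
\[
\E_{g,h}\big[\Phi(gh^{-1},g^{-1}h)\big]=\sum_{\tau\in\wh G}\frac{m_\tau}{d_\tau^2},\qquad\text{where}\qquad m_\tau=d_\tau^2\,\E_{a,b}\Big[\Phi(a,b)\ol{\chi_\tau(a)\chi_\tau(b)}\Big].
\]
Now, $m_\tau$ is the squared norm of the projection of $v\otimes\ol v$ onto the isotypic component of $\pi\otimes\ol\pi$ that corresponds to $(a,b)\mapsto\tau(a)\otimes\tau(b)$. So, $m_\tau\ge0$ and $\sum_\tau m_\tau\le1$. Also, $m_\tau\le d_\tau^4\,\E\Phi=d_\tau^4/(d_\rho d_{\rho'})\le d_\tau^4/\Delta^2$ by Schur orthogonality. Using the latter bound when $d_\tau<r$ and the former when $d_\tau\ge r$ gives~\eqref{eq:omega f}.
\end{proof}

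\section{Proof of Theorem~\ref{thm:qe}}\label{sec:qe}

Fix $0<\eta\le1$ and let $\nu$ be the probability measure on $\R$ with density $(\eta/2)e^{-\eta|t|}$, whose Fourier transform is $\eta^2/(\eta^2+s^2)$. For Hermitian $H\in\fA$, define operators on $L_2(G)$ by
\[
K_t(H)f=\diag\big(e^{\ii tH}fe^{-\ii tH}\big)\qquad\text{and}\qquad K(H)=\int_\R K_t(H)\ud\nu(t),
\]
where $\diag(Z)$ is the function $x\mapsto Z(x,x)$ formed by the diagonal entries of the matrix $Z$. The entries of $K_t(H)$ are the squared moduli of those of the symmetric matrix $e^{\ii tH}$, so $K_t(H)$ is real and symmetric. If $\{P_\lambda\}$ are the eigenprojections of $H$, then
\begin{equation}\label{eq:time average}
\langle f,K(H)f\rangle=\frac1n\sum_{\lambda,\lambda'}\frac{\eta^2}{\eta^2+(\lambda-\lambda')^2}\|P_\lambda fP_{\lambda'}\|_\HS^2\ge\frac1n\sum_\lambda\|P_\lambda fP_\lambda\|_\HS^2.
\end{equation}
The right-hand side of~\eqref{eq:time average} controls all eigenbases at once. Theorem~\ref{thm:qe} will follow from two estimates.

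\begin{lemma}\label{lem:K concentration}
If $\log n\le k\le n/2$, then
\[
\bE\big\|K(X)-\bE K(Y)\big\|\lesssim\frac{\theta}{\eta^2}+\frac1{\eta^3}\sqrt{\frac{\log n}k}.
\]
\end{lemma}

\begin{lemma}\label{lem:K mean}
If $f\colon G\to\C$ satisfies $\E f=0$ and $\|f\|_2=1$, then $\langle f,\bE[K(Y)]f\rangle\lesssim\eta+\theta/\eta$.
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{thm:qe} from Lemma~\ref{lem:K concentration} and Lemma~\ref{lem:K mean}]
It suffices to consider $f$ with $\E f=0$ and $\|f\|_2=1$. Let $\cB$ be any orthonormal eigenbasis of $\Cay(G,\fS_k)$, and let $\Gamma$ be the subgroup generated by $\fS_k$. The members of $\cB$ whose eigenvalue is not $|\fS_k|$ have mean zero, so they are eigenfunctions of $X$. By~\eqref{eq:time average}, they contribute at most $\langle f,K(X)f\rangle$ to $\E_{\phi\in\cB}|\langle\phi,f\phi\rangle|^2$. The others span the functions that are constant on the cosets $\Gamma x$. If $P$ is the projection onto this space, then they contribute at most $\|fP\|_\HS^2/n=1/|\Gamma|$. As $|\fS_k|$ has mean $k$ and variance at most $2k$, Chebyshev's inequality gives $\bE[1/|\Gamma|]\lesssim1/k$. Therefore,
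\[
\bE\big[\mathsf V(G,\fS_k)\big]\lesssim\frac1k+\eta+\frac\theta{\eta^2}+\frac1{\eta^3}\sqrt{\frac{\log n}k}.
\]
Now choose $\eta=\max\{\theta^{1/3},((\log n)/k)^{1/8}\}$.
\end{proof}

For Lemma~\ref{lem:K concentration} we need the matrix Efron--Stein inequality of Paulin, Mackey and Tropp~\cite[Theorem~4.2]{PMT16}. Let $Z$ be a bounded Hermitian matrix-valued function of independent random variables $\xi=(\xi_\sigma)$, and let $Z^{(\sigma)}$ be obtained from it by resampling $\xi_\sigma$. Then, for every $p\in\N$,
\begin{equation}\label{eq:efron stein}
\bE\|Z-\bE Z\|_{S_{2p}}^{2p}\le(4p)^p\,\bE\|\Lambda\|_{S_p}^p,\qquad\text{where}\qquad\Lambda=\frac12\sum_\sigma\bE\big[(Z-Z^{(\sigma)})^2\,\big|\,\xi\big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:K concentration}]
Write $\partial_\sigma$ for the derivative with respect to $H$ in the direction $L_\sigma$, and let $U_t=e^{\ii tH}$. By Duhamel's formula, $\|\partial_\sigma^jU_t\|\le(2|t|)^j$. Since $\|\diag(Z_1fZ_2)\|_2\le\|Z_1\|\|Z_2\|\|f\|_2$ for all matrices $Z_1,Z_2$, it follows that
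\begin{equation}\label{eq:K derivatives}
\forall j\in\{1,2,3\},\qquad\|\partial_\sigma^jK(H)\|\lesssim\eta^{-j}.
\end{equation}
Replace the $\xi_\sigma$ by the $\zeta_\sigma$ one at a time, using a Taylor expansion of order two. Together with~\eqref{eq:involutions}, this yields
\begin{equation}\label{eq:K means}
\|\bE K(X)-\bE K(Y)\|\lesssim\frac\theta{\eta^2}+\frac1{\eta^3\sqrt k}.
\end{equation}

The bound~\eqref{eq:K derivatives} alone is too weak to give concentration. The key point is that the sum of the squares of all the first derivatives obeys the same bound as a single one of them:
\begin{equation}\label{eq:bessel}
\sum_{\sigma\in\Sigma}\big(\partial_\sigma K(H)\big)^2\le O(\eta^{-2})\Id.
\end{equation}
To see this, fix $s\in\R$ and $x\in G$. Elements of the complex group algebra have constant diagonal, so for $g,h\in G$,
\[
\big(U_sL_g(U_sL_h)^*\big)(x,x)=\tr\big[U_sL_{gh^{-1}}U_s^*\big]=\1_{\{g=h\}}.
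\]
Thus, the $x$-th rows of the matrices $\{U_sL_g\}_{g\in G}$ form an orthonormal basis of $\C^G$ for the standard scalar product. By Parseval's identity, every matrix $Z$ therefore satisfies
\begin{equation}\label{eq:parseval}
\sum_{g\in G}\|\diag(U_sL_gZ)\|_2^2=\tr[Z^*Z].
\end{equation}
For real $f$, Duhamel's formula gives
\[
\partial_\sigma K_t(H)f=2\Re\Big(\ii\int_0^t\diag\big(U_sL_\sigma U_{t-s}fU_{-t}\big)\ud s\Big).
\]
By~\eqref{eq:parseval} with $Z=U_{t-s}fU_{-t}$ and Minkowski's inequality, $(\sum_\sigma\|\partial_\sigma K_t(H)f\|_2^2)^{1/2}\le2\sqrt2|t|\|f\|_2$. Integrating with respect to $\nu$ proves~\eqref{eq:bessel}, since each $\partial_\sigma K(H)$ is real and symmetric.

We now apply~\eqref{eq:efron stein} to $Z=K(X)$. Given $X$, resampling changes $\xi_\sigma$ with probability at most $q+\1_{\{\sigma\subseteq\fS_k\}}$, and it changes it by at most $\sqrt{2/k}$. When it does, Taylor's theorem and~\eqref{eq:K derivatives} give
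\[
(Z-Z^{(\sigma)})^2\le\frac4k\big(\partial_\sigma K(X)\big)^2+O\Big(\frac1{k^2\eta^4}\Big)\Id.
\]
Hence, by~\eqref{eq:bessel},
\[
\|\Lambda\|\lesssim\frac1{k\eta^2}+\frac{k+|\fS_k|}{k^2\eta^4}.
\]
Take $p=\lceil\log n\rceil$. The standard moment bound for sums of independent indicators gives $(\bE|\fS_k|^p)^{1/p}\lesssim k+p\lesssim k$. So,~\eqref{eq:efron stein} implies that $\bE\|K(X)-\bE K(X)\|\lesssim\eta^{-2}\sqrt{(\log n)/k}$. Combine this with~\eqref{eq:K means}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K mean}]
Denote $\psi(g)=\langle f,L_gf\rangle$, so that $|\psi|\le1$ and $\E\psi=0$. Fix $t\in\R$. The operators $\cos(tY)$ and $\sin(tY)$ are Hermitian contractions in $\fA$, and $\langle f,K_t(Y)f\rangle$ is the sum of $\sum_ga(g)^2\psi(g)$ over $a\in\{\cos(tY),\sin(tY)\}$. Fix one of these two choices of $a$. Its law is invariant under conjugation by $\cU$.

For $\rho\in\wh G$ let $\kappa_\rho=|\{\rho,\ol\rho\}|$. The corresponding simple summand $\fA_\rho=\fA_{\ol\rho}$ of $\fA$ has real dimension $\kappa_\rho d_\rho^2$. Let $\fH_\rho$ be the space of its Hermitian elements of trace zero. According to whether $\rho$ is of real, complex or quaternionic type, the dimension of $\fH_\rho$ is
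\[
\frac{d_\rho(d_\rho+1)}2-1,\qquad d_\rho^2-1,\qquad\text{or}\qquad\frac{d_\rho(d_\rho-1)}2-1.
\]
In all cases, either $\fH_\rho=0$ or $\dim\fH_\rho\ge\frac14\dim\fA_\rho$. The traceless Hermitian matrices form an irreducible real representation of the orthogonal, unitary or compact symplectic group, respectively. Hence, the nonzero spaces $\fH_\rho$ for distinct sets $\{\rho,\ol\rho\}$ are irreducible, nontrivial and pairwise inequivalent representations of $\cU$.

Decompose $a=a_0+\sum_{\{\rho,\ol\rho\}}a_\rho$, where $a_\rho\in\fH_\rho$ and $a_0$ acts on the $\rho$-isotypic component as the scalar $\tr_\rho a$. By invariance and Schur's lemma, these summands are uncorrelated and the covariance of $a_\rho$ is a scalar $c_\rho$ on $\fH_\rho$. As $\|a\|\le1$, we have $\tr[a_\rho^2]\le(\dim\fA_\rho)/n$, so $0\le c_\rho\le4/n$; we put $c_\rho=0$ if $\fH_\rho=0$. The squared norm of the orthogonal projection of $L_g$ onto $\fH_\rho$ equals
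\[
\frac{\kappa_\rho d_\rho^2}n\bigg(\tr_\rho\Big[\Big(\frac{L_g+L_g^*}2\Big)^2\Big]-\Big(\tr_\rho\frac{L_g+L_g^*}2\Big)^2\bigg)=\frac{\kappa_\rho}n\Big(\frac{d_\rho^2}2+\frac{d_\rho}2\Re\chi_\rho(g^2)-\big(\Re\chi_\rho(g)\big)^2\Big).
\]
Since $a(g)=\tr[L_g^*a]$, we conclude that
\begin{equation}\label{eq:second moment}
\bE\big[a(g)^2\big]=\bE\big[a_0(g)^2\big]+\frac1n\sum_{\rho\in\wh G}c_\rho\Big(\frac{d_\rho^2}2+\frac{d_\rho}2\Re\chi_\rho(g^2)-\big(\Re\chi_\rho(g)\big)^2\Big).
\end{equation}

Multiply~\eqref{eq:second moment} by $\psi(g)$ and sum over $g\in G$. The terms $d_\rho^2/2$ contribute nothing, because $\E\psi=0$. Next, $\E_g[(\Re\chi_\rho(g))^2]\le1$. Finally, we claim that $|\E_g[\chi_\rho(g^2)\psi(g)]|\le1$. Indeed, $\chi_\rho(g^2)$ is the difference of the characters of the symmetric square and the exterior square of $\rho$. So, $\E_g[\chi_\rho(g^2)L_g]$ acts on the $\tau$-isotypic component as a scalar of modulus at most $1/d_\tau$ times the multiplicity of $\ol\tau$ in $\rho\otimes\rho$. That multiplicity equals the multiplicity of $\ol\rho$ in $\rho\otimes\tau$, which is at most $d_\tau$. This proves the claim, and therefore
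\[
\Big|\sum_{g\in G}\bE\big[a(g)^2\big]\psi(g)\Big|\le\bE\tr[a_0^2]+\frac4n\sum_{\rho\in\wh G}\Big(\frac{d_\rho}2+1\Big)\le\sum_{\rho\in\wh G}\frac{d_\rho^2}n\bE\big[(\tr_\rho a)^2\big]+6\theta.
\]
Summing over the two choices of $a$ and integrating in $t$, we obtain
\begin{equation}\label{eq:reduced to traces}
\langle f,\bE[K(Y)]f\rangle\le12\theta+\sum_{\rho\in\wh G}\frac{d_\rho^2}n\int_\R\bE\big|\tr_\rho e^{\ii tY}\big|^2\ud\nu(t).
\end{equation}

Let $\mu_\rho$ be the expected empirical spectral measure of $\rho(Y)$. By Lemma~\ref{lem:density} and the Gaussian Poincar\'e inequality, $\Var[\tr_\rho e^{\ii tY}]\lesssim t^2/d_\rho^2$. So, by~\eqref{eq:density}, the integral in~\eqref{eq:reduced to traces} is at most
\[
\iint\frac{\eta^2}{\eta^2+(s-s')^2}\ud\mu_\rho(s)\ud\mu_\rho(s')+O\Big(\frac1{d_\rho^2\eta^2}\Big)\lesssim\eta+\frac1{d_\rho\eta}+\frac1{d_\rho^2\eta^2}.
\]
That integral is also at most $1$, and hence it is $O(\eta+1/(d_\rho\eta))$. Substituting this into~\eqref{eq:reduced to traces} and recalling~\eqref{eq:theta} completes the proof.
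\end{proof}

\end{document}
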